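\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\vm}{vm}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Isom}{Isom}

\title[Optimal constants for bounded acyclicity]
{Optimal constants for the bounded acyclicity of mitotic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"oh proved that mitotic groups are boundedly acyclic by filling
$q$-cycles at a cost that depends only on~$q$. We determine this cost
up to an absolute factor: it is at most~$q+1$, and it grows linearly
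unless the group is amenable. The lower bound holds for all
non-amenable boundedly acyclic groups, so real coefficients suffice to
detect amenability. For coefficients in duals of tame modules we find
the exact constant. We also show that binate groups have trivial
bounded cohomology with all reflexive coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A group~$G$ is \emph{boundedly acyclic} if $H^n_b(G;\R)=0$ for
all~$n\geq1$. Amenable groups have this property. Following Matsumoto
and Morita~\cite{mm}, L\"oh~\cite{loeh} established it for the mitotic
groups of Baumslag, Dyer and Heller~\cite{bdh}. Her proof shows that the
following invariant is finite.

\begin{defi}[uniform boundary constant]
A group~$G$ satisfies \emph{$(q,\kappa)$-UBC} if every boundary~$z$ in
the bar complex~$C_q(G;\R)$ bounds a chain of $\ell^1$-norm at
most~$\kappa\|z\|_1$. We write $\kappa_q(G)$ for the infimum of all
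such~$\kappa$.
\end{defi}

Amenable groups satisfy $\kappa_q\leq1$. For mitotic groups, the
recursion in~\cite{loeh} yields a doubly exponential bound; integral
bounds are due to Cha~\cite{cha}. Bounds depending only on the degree
were later found for further classes of groups~\cite{fflm,mn,ccc},
where they are used to pass to directed unions. We know of no earlier
lower bound that grows with~$q$. Our aim is to find the true size of
these constants.

\begin{defi}[displacement conditions]
A group~$G$ has the property listed below if the corresponding
condition holds for each finitely generated subgroup~$H$, with
centraliser~$Z$ in~$G$.
\begin{itemize}
\item \emph{Commuting conjugates}: $t^{-1}Ht\subset Z$ for some~$t\in G$.
\item \emph{Binate}: there are a homomorphism $f\colon H\to Z$ and
$t\in G$ with $hf(h)=tf(h)t^{-1}$ for all~$h\in H$.
\item \emph{Weakly binate}: $H\subset Z\cdot tZt^{-1}$ for some~$t\in G$.
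\end{itemize}
\end{defi}

Mitotic groups satisfy the first two conditions, and either of these
implies the third. Fournier-Facio, L\"oh and Moraschini proved that
binate groups are boundedly acyclic~\cite{fflm}. Fournier-Facio and
Lodha showed that commuting conjugates force
$H^2_b(G;\R)=0$~\cite{ffl}. Vanishing with separable dual coefficients
was obtained by Monod for lamplighters~\cite{monod}, and by Campagnolo,
Fournier-Facio, Lodha and Moraschini for groups with commuting
\emph{cyclic} conjugates~\cite{ccc}. The classical conditions are
compared in~\cite{disp}.

\subsection*{Real coefficients}

\begin{thm}[linear growth]\label{thm:real}
There are absolute constants $\varepsilon>0$ and~$q_0$ such that the
following hold for all groups~$G$.
\begin{enumerate}
\item If $G$ has commuting conjugates, then $G$ is boundedly acyclic and
$\kappa_q(G)\leq q+1$ for all~$q$. If $G$ is weakly binate, the same
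holds with the bound~$2(q+1)$.
\item If $G$ is non-amenable, $q\geq q_0$ and $H^q_b(G;\R)=0$, then
$\kappa_q(G)\geq\varepsilon q$.
\end{enumerate}
In particular, every non-amenable mitotic group satisfies
\[ \varepsilon q\leq\kappa_q(G)\leq q+1\qquad\text{for all }q\geq q_0.\]
\end{thm}

\begin{cor}[detecting amenability]
A group~$G$ is amenable if and only if it is boundedly acyclic and
$\liminf_{q\to\infty}\kappa_q(G)/q=0$.
\end{cor}

\subsection*{Non-trivial coefficients}

A \emph{module} is a real Banach space~$V$ with a linear isometric
action, and $V'$ is its dual. The \emph{vanishing
modulus}~$\vm_n(G;V')\in[0,\infty]$ is the infimum of all~$\kappa$ such
that every bounded $n$-cocycle~$c$ has a primitive of norm at
most~$\kappa\|c\|$~\cite{fflm,mn}.

A bounded set is \emph{weakly precompact} if each sequence in it has a
weakly Cauchy subsequence. By Rosenthal's theorem~\cite{ros}, this means
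that it contains no sequence equivalent to the basis of~$\ell^1$.
Borrowing a term from dynamics~\cite{gm}, we call~$V$ \emph{tame} if all
its orbits are weakly precompact. This holds if $V$ contains no copy
of~$\ell^1$, for instance if $V'$ is separable.

\begin{thm}[the exact modulus]\label{thm:tame}
Let $G$ be a non-amenable group with commuting conjugates, e.g., a
non-amenable mitotic group. Then
\[ \sup_{V\text{ tame}}\vm_n(G;V')=n\qquad\text{for all }n\geq2.\]
\end{thm}

For amenable groups this supremum is at most~$1$. Some restriction
on~$V$ is needed: if $F_2\subset G$, then
$H^2_b(G;\ell^1(G/F_2)')\cong H^2_b(F_2;\R)\neq0$.

We call a tame module \emph{bi-tame} if, for every~$v\in V$, the
functions $g\mapsto\xi(gv)$ with $\|\xi\|\leq1$ form a weakly precompact
subset of~$\ell^\infty(G)$. By the theorems of Krein and Gantmacher,
modules with relatively weakly compact orbits are bi-tame. This covers
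all reflexive modules, and hence all unitary representations.

\begin{thm}[binate groups]\label{thm:binate}
If $G$ is weakly binate and $V$ is bi-tame, then $H^n_b(G;V')=0$ and
$\vm_n(G;V')\leq2n$ for all~$n\geq1$.
\end{thm}

We have not been able to settle the following two points.

\begin{question}
Does $\kappa_q(G)/q$ converge for non-amenable mitotic groups, and to
what? Does Theorem~\ref{thm:binate} hold for all separable duals?
\end{question}

\subsection*{Organisation of this article}

Section~\ref{sec:pre} collects tools. The upper bounds, including
Theorem~\ref{thm:binate}, are proved in Section~\ref{sec:small} and the
lower bounds in Section~\ref{sec:large}. A counting argument needed for
Theorem~\ref{thm:real} is carried out in Appendix~\ref{app}.

\section{Cochains and primitives}\label{sec:pre}

\subsection{Conventions}

We use homogeneous cochains: $C^n_b(G;V')$ consists of the bounded
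equivariant maps $G^{n+1}\to V'$, and
$\delta c=\sum_i(-1)^ic\circ\partial_i$, where $\partial_i$ omits the
$i$-th entry. Limits of cochains are pointwise weak-$*$ limits. The
alternation operator~$\Alt$ is a chain map of norm at most~$1$, and it
kills constant cochains of positive degree.

\begin{lem}[duality]\label{lem:dual}
We have $\kappa_q(G)\leq\vm_{q+1}(G;\R)$. If $G$ satisfies
$(q,\kappa)$-UBC and $\beta\in C^q_b(G;\R)$, then $\delta\beta$ has a
primitive of norm at most~$\kappa\|\delta\beta\|$.
\end{lem}
\begin{proof}
By Hahn--Banach, the infimal norm of a filling of $z=\partial w$ is the
supremum of~$c(w)$ over all~$c$ of norm at most~$1$ that vanish on
cycles. Such a~$c$ is a cocycle, and $c=\delta b$ gives $c(w)=b(z)$. For
the second claim, the restriction of~$\beta$ to boundaries has norm at
most~$\kappa\|\delta\beta\|$; extend it with the same norm.
\end{proof}

\subsection{Prisms}

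For a bounded map~$c$ on~$G^{n+1}$ and a discrete probability
measure~$\nu$ on~$G$, put
\[ c_\nu(g_0,\dots,g_n):=\int c(g_0x_0,\dots,g_nx_n)\,
   d\nu(x_0)\cdots d\nu(x_n).\]

\begin{lem}[prism]\label{lem:prism}
Let $n\geq1$, let $c\in C^n_b(G;V')$ be a cocycle and let
$\pi\colon L\to G$ be a homomorphism. The set
\[ \mathcal B_\pi:=\{\delta b\mid b\in C_b^{n-1}(L;\pi^*V'),\
   \|b\|\leq n\|c\|\}\]
is convex and closed under limits. For all $\nu,\nu'$ it contains
$\pi^*(c_\nu-c_{\nu'})$ and $\pi^*(c_\nu-\Alt c_{\nu'})$.
\end{lem}
\begin{proof}
The first claim follows from weak-$*$ compactness. Define
\[\varphi(a_0,\dots,a_k):=\pi(a_0)\nu\otimes\dots\otimes\pi(a_k)\nu
\in\ell^1(G^{k+1}).\]
Let $\psi$ be the same map for~$\nu'$, or its alternation. Both are
equivariant chain maps of augmented complexes, of norm at most~$1$. Set
\[ P(a_0,\dots,a_k):=\sum_{i=0}^k(-1)^i
   \varphi(a_0,\dots,a_i)\otimes\psi(a_i,\dots,a_k).\]
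In~$\partial P$, the terms that omit a copy of the repeated entry
telescope to~$\psi-\varphi$, and the others cancel against~$P\partial$.
Hence $c\varphi-c\psi=\delta(-cP)$, and $P$ has $n$~summands in
degree~$n-1$.
\end{proof}

\subsection{Colourings and deflation}

For a real $q$-cochain~$\alpha$ on a set, let
\[ \|\alpha\|_*:=\max_{S\subset\{0,\dots,q+1\}}
   \Bigl\|\sum_{i\in S}(-1)^i\alpha\circ\partial_i\Bigr\|_\infty.\]
A \emph{colouring} is a map~$\chi$ to~$\{0,\dots,q\}$. Let
$\alpha_\chi(x_0,\dots,x_q)$ be the sign of $(\chi(x_0),\dots,\chi(x_q))$
if this is a permutation, and $0$ otherwise. On a $(q+2)$-tuple that
misses a colour, all the numbers $(-1)^i\alpha_\chi\circ\partial_i$
vanish. On any other, exactly two are non-zero, with opposite signs.
Thus $\delta\alpha_\chi=0$ and $\|\alpha_\chi\|_*\leq1$.

We also use the following result of Monod and Zhou. Their map
integrates inhomogeneous cochains against suitable means on the fibres
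of~$\pi$.

\begin{thm}[deflation {\cite[Theorem~3.1 and its proof]{mz}}]\label{thm:mz}
Let $\pi\colon L\to Q$ be an epimorphism and $U$ a $Q$-module. There is a
cochain map $D\colon C^*_b(L;U')\to C^*_b(Q;U')$ with $D\pi^*=\mathrm{id}$
such that all values of~$Dc$ lie in the weak-$*$ closed convex hull of
the values of~$c$.
\end{thm}

\section{Small primitives}\label{sec:small}

To find a primitive of norm at most~$\kappa$ for a cocycle on~$G$, it
suffices to find one on each finitely generated subgroup~$H$, and then
to take an ultralimit over the directed set of these subgroups. We do
this by averaging over infinitely many commuting subgroups, an idea
modelled on Monod's use of Bernoulli shifts~\cite{monod}.

\subsection{Commuting sequences}

Let $L$ be a countable group and let $\rho_1,\rho_2,\ldots\colon L\to G$
be homomorphisms whose images commute pairwise. Fix a probability
measure of full support on~$L$ and a free ultrafilter on~$\N$. For
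independent random $x_i\in L$, let $\nu_{N,j}$ be the law of
$\prod_{1\leq i\leq N,\,i\neq j}\rho_i(x_i)$; for $j=0$ no factor is
omitted. Let $A_jf$ be the ultralimit of~$f_{\nu_{N,j}}$ over~$N$.

\begin{lem}\label{lem:key}
If $\mathcal F\subset\ell^\infty(G^{k+1})$ is weakly precompact and
$a\in L^{k+1}$, then
\[ \lim_{j\to\infty}\ \sup_{f\in\mathcal F}\
 \bigl|A_jf(\rho_j(a_0),\dots,\rho_j(a_k))-A_0f(1,\dots,1)\bigr|=0.\]
\end{lem}
\begin{proof}
On the probability space $\Xi:=(L^{k+1})^\N$ consider the functions
\[ x\longmapsto f\Bigl(\prod_{i\leq N}\rho_i(x_{i,0}),\dots,
   \prod_{i\leq N}\rho_i(x_{i,k})\Bigr),\]
and let $Tf$ be their weak ultralimit in~$L^2(\Xi)$. Then $T$ is a linear
contraction into~$L^\infty(\Xi)$. A weakly Cauchy sequence
in~$L^\infty(\Xi)$ is bounded and converges pointwise on the Gelfand
spectrum, so it converges in~$L^2$. Hence $T\mathcal F$ is relatively
norm compact in~$L^2(\Xi)$.

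Put $u_j:=1_{\{x_j=a\}}/\mathbb P(x_j=a)-1$. Since the images commute, the
difference in the statement equals $\int u_j\,Tf$. The~$u_j$ are
orthogonal and uniformly bounded, so these integrals tend to~$0$
uniformly on compact subsets of~$L^2(\Xi)$.
\end{proof}

Let $V$ be tame, $c\in C^n_b(G;V')$, $v\in V$ and $g_0,\dots,g_n\in G$.
Applying the lemma to the image of~$Gv$ under the bounded operator
$w\mapsto c(g_0\,\cdot\,,\dots,g_n\,\cdot\,)(w)$ gives
\begin{equation}\label{eq:key}
 \sup_{g\in G}\bigl|\bigl(A_jc(g_0\rho_j(a_0),\dots,g_n\rho_j(a_n))
 -A_0c(g_0,\dots,g_n)\bigr)(gv)\bigr|\longrightarrow0.
\end{equation}

\subsection{Commuting conjugates}

\begin{prop}\label{prop:cc}
If $G$ has commuting conjugates, $V$ is tame and $n\geq1$, then every
cocycle $c\in C^n_b(G;V')$ has a primitive of norm at most~$n\|c\|$.
\end{prop}
\begin{proof}
Let $\pi\colon H\hookrightarrow G$ be a finitely generated subgroup.
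Starting with $H_1:=H$, choose~$t_j$ such that $t_j^{-1}H_jt_j$ commutes
with~$H_j$, and put $H_{j+1}:=\langle H_j,t_j\rangle$. The maps
$\rho_j(h):=t_j^{-1}ht_j$ on~$H$ have pairwise commuting images. Let
\[ c_j(h_0,\dots,h_n):=A_jc(h_0t_j,\dots,h_nt_j)
   =t_j\cdot A_jc(\rho_j(h_0),\dots,\rho_j(h_n)).\]
Lemma~\ref{lem:prism}, with $\nu$ the point mass at~$1$ and
$\nu'=t_j\nu_{N,j}$, shows that $\pi^*c-\Alt c_j\in\mathcal B_\pi$.
By~\eqref{eq:key}, the difference between~$c_j$ and the constant
$t_j\cdot A_0c(1,\dots,1)$ tends to~$0$. So $\Alt c_j\to0$ and
$\pi^*c\in\mathcal B_\pi$.
\end{proof}

\subsection{Weakly binate groups}

\begin{proof}[Proof of Theorem~\ref{thm:binate}]
Let $c\in C^n_b(G;V')$ be a cocycle, and let $\pi\colon L\to H\subset G$
be an epimorphism from a free group of finite rank. Put $H_1:=H$. Given
a finitely generated $H_j\supset H$ with centraliser~$Z_j$, choose~$t_j$
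with $H_j\subset Z_j\cdot t_jZ_jt_j^{-1}$. Decomposing the images of the
free generators, we obtain homomorphisms $\rho_j,\rho'_j\colon L\to Z_j$
with
\[ \gamma_j(a):=\pi(a)\rho_j(a)=t_j\rho_j'(a)t_j^{-1}
   \qquad\text{for all }a\in L.\]
Put $H_{j+1}:=\langle H_j,\rho_j(L),\rho'_j(L)\rangle$. Both $(\rho_j)$
and~$(\rho'_j)$ are commuting sequences. Let $A_j$ and~$A'_j$ be their
averaging operators, and set
\[ c_j:=\gamma_j^*A_jc,\qquad
 c'_j(a_0,\dots,a_n):=A'_jc(\gamma_j(a_0)t_j,\dots,\gamma_j(a_n)t_j).\]
By Lemma~\ref{lem:prism}, $c_j-\Alt c'_j=\delta b_j$, where $b_j$ is
$\gamma_j$-equivariant and $\|b_j\|\leq n\|c\|$. As above, \eqref{eq:key}
shows that each value of $\delta b_j-\pi^*A_0c$ tends to~$0$ uniformly on
every orbit in~$V$.

It remains to correct the equivariance. Using the measures~$\nu_{N,j}$
of the sequence~$(\rho_j)$, define contractions~$Q_j$ of~$V'$ by the
ultralimits
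\[ (Q_j\xi)(v):=\lim_N\int\xi(xv)\,d\nu_{N,j}(x).\]
They commute with~$H$ and satisfy $|(Q_j\xi)(v)|\leq\sup_g|\xi(gv)|$.
Since $V$ is bi-tame, Lemma~\ref{lem:key} with $k=0$ yields
\[ \sup_{\|\xi\|\leq1}\bigl|(Q_j\rho_j(a)\xi-Q_0\xi)(v)\bigr|
   \longrightarrow0\qquad\text{for all }a\in L,\ v\in V.\]
Therefore the ultralimit~$b$ of the cochains~$Q_jb_j$ is
$\pi$-equivariant, and $\delta b=\pi^*Q_0A_0c$. So
$\pi^*Q_0A_0c\in\mathcal B_\pi$.

The measures~$\nu_{N,0}$ are supported in the centraliser of~$H$. Hence,
on~$H^{n+1}$, the cochain~$Q_0A_0c$ arises by limits and convex
combinations from the cochains~$c_\nu$ with $\nu=x^{-1}\nu_{N,0}$. Thus
also $\pi^*(c-Q_0A_0c)\in\mathcal B_\pi$. Consequently $\pi^*c$ has a
primitive of norm at most~$2n\|c\|$, and by Theorem~\ref{thm:mz} so
has~$c|_H$.
\end{proof}

Part~(1) of Theorem~\ref{thm:real} now follows from
Lemma~\ref{lem:dual}.

\section{Large primitives}\label{sec:large}

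Let $G$ be non-amenable and $n=q+1\geq2$. We extend cochains~$\alpha$
from an auxiliary group to~$G$ by summing over projections to cosets,
as one does for quasi-cocycles~\cite{fps}. Each coset is weighted
according to the number of vertices it contains. This multiplies~$\alpha$
by a factor of order~$q$, while the coboundary is controlled
by~$\|\alpha\|_*$. As in~\cite{icm}, measurable free subgroups serve in
place of actual ones.

\subsection{Measurable induction}\label{subsec:ind}

Let $\Gamma$ be a finitely generated group. Choose a subgroup
$F\subset F_2$ with an epimorphism onto~$\Gamma$, through which we
evaluate cochains of~$\Gamma$ on~$F$. Let $G_0\subset G$ be a countable
non-amenable subgroup. By Gaboriau and Lyons~\cite{gl}, the Bernoulli
shift~$[0,1]^{G_0}$ carries an essentially free measure-preserving
$F$-action whose orbits lie in $G_0$-orbits. We discard an invariant
null set so that both actions are free.

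Define $\tau(f,\omega)\in G_0$ by
$\tau(f,\omega)^{-1}\omega=f^{-1}\omega$. Enumerate~$G_0$, beginning
with~$1$. For $g\in G_0$ take the first~$s$ with $sg^{-1}\omega\in F\omega$,
and define $p(\omega,g)\in F$ by $sg^{-1}\omega=p(\omega,g)^{-1}\omega$.
Extend~$p$ to all $g\in G$ through a left $G_0$-equivariant retraction
$G\to G_0$, and pull $\tau$ and~$p$ back to $\Omega:=[0,1]^G$. For
$g=\tau(f,\omega)$ we have
\begin{equation}\label{eq:coc}
\begin{gathered}
 \tau(ff',\omega)=g\,\tau(f',g^{-1}\omega),\\
 p(\omega,gg')=f\,p(g^{-1}\omega,g'),\qquad p(\omega,g)=f.
\end{gathered}
\end{equation}
The \emph{block} of $g\in G$ is the set $g\,\tau(F,g^{-1}\omega)\ni g$, and
its \emph{chart} is the map $G\to F$, $x\mapsto p(g^{-1}\omega,g^{-1}x)$.
By~\eqref{eq:coc}, almost surely two given blocks are equal or disjoint,
and the charts of equal blocks differ by a left translation.

\begin{prop}\label{prop:ind}
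Suppose that $H^q_b(G;\R)=0$ and that $G$ satisfies $(q,\kappa)$-UBC. For
every $\alpha\in C^q_b(\Gamma;\R)$ there is $\eta\in C^{q-1}_b(\Gamma;\R)$
with
\[ \bigl\|\tfrac q2\alpha-\delta\eta\bigr\|
   \leq\kappa\bigl((q+2)\|\delta\alpha\|+\|\alpha\|_*\bigr).\]
\end{prop}
\begin{proof}
Let $w(j):=\max(0,j-\frac{q+2}2)$, and define $\beta\in C^q_b(G;\R)$ by
\[ \beta(g_0,\dots,g_q):=\int_\Omega\sum_{C}w\bigl(\#\{i\mid g_i\in C\}\bigr)
   \,\alpha\bigl(p_C(g_0),\dots,p_C(g_q)\bigr)\,d\omega,\]
where $C$ runs over the blocks of the~$g_i$ and $p_C$ is a chart of~$C$. On
a $(q+2)$-tuple, a block containing exactly the entries indexed by~$S$
contributes
\[ w(|S|)\,\delta\alpha-\bigl(w(|S|)-w(|S|-1)\bigr)
   \sum_{i\in S}(-1)^i\alpha\circ\partial_i\]
to~$\delta\beta$. This vanishes unless $|S|>\frac{q+2}2$, which happens
for at most one block. So
$\|\delta\beta\|\leq(q+2)\|\delta\alpha\|+\|\alpha\|_*$. By
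Lemma~\ref{lem:dual} and the hypotheses, $\beta=b+\delta\eta_0$ with
$\eta_0$ bounded and $\|b\|\leq\kappa\|\delta\beta\|$.

By~\eqref{eq:coc}, the formula
$u^\flat(f_0,\dots,f_k):=\int u(\tau(f_0,\omega),\dots,\tau(f_k,\omega))\,d\omega$
defines a contractive cochain map $C^*_b(G;\R)\to C^*_b(F;\R)$, and
$\beta^\flat=\frac q2\alpha$. Now take $\eta:=D\eta_0^\flat$, with $D$ as in
Theorem~\ref{thm:mz}.
\end{proof}

\subsection{Real coefficients}\label{subsec:real}

We need a cochain with small coboundary for which $\|\alpha\|_*$ is
comparable, uniformly in~$q$, to its value on a cycle of norm~$1$. We
construct it on a pseudomanifold of Januszkiewicz and \'Swi\k{a}tkowski.

A simplicial complex is \emph{$k$-large} if it is flag and has no
induced cycles of length $4,\dots,k-1$. For all $q$ and $k\geq7$ there is
a finite connected oriented $k$-large $q$-dimensional pseudomanifold
without boundary~\cite[Section~19]{js}. Its universal covering~$X$ is
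$k$-large, and the $1$-skeleton of~$X$ is hyperbolic with an absolute
constant~\cite[Sections~1 and~2]{js}. That is, for some $\Delta\in\N$
independent of $q$, $k$ and~$X$, all vertices satisfy
\begin{equation}\label{eq:hyp}
 d(a,b)+d(x,y)\leq\max\{d(a,x)+d(b,y),\,d(a,y)+d(b,x)\}+\Delta.
\end{equation}
Let $\Gamma$ be the deck group. We call the $q$-simplices of~$X$
\emph{cells} and identify them with their vertex sets.

Put $r:=2\Delta+2$. An \emph{entry path} from a vertex~$y$ to a
cell~$\sigma$ is an edge path from~$y$ that meets~$\sigma$ exactly in its
last vertex. Let $E_\sigma(y)\subset E^+_\sigma(y)$ be the sets of
endpoints of entry paths of length at most $d(y,\sigma)+r$ and
$d(y,\sigma)+r+2$, respectively. Give weight~$1$ to the vertices
of~$E_\sigma(y)$ and weight~$1/q$ to the other vertices
of~$E^+_\sigma(y)$. Normalising, we obtain a probability
measure~$\lambda_\sigma(y)$ on~$\sigma$. For $y\in\sigma$ it is the point
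mass at~$y$. We say that $y$ is \emph{sharp at $v\in\sigma$} if
$\lambda_\sigma(y)(v)>3/4$. In that case
\begin{equation}\label{eq:sharp}
 E_\sigma(y)=\{v\}\quad\text{and}\quad|E_\sigma^+(y)|<q/3+1.
\end{equation}

Let $Y=(y_i)$ be a tuple of vertices. Write $\df(\sigma,Y)$ for the number
of vertices of~$\sigma$ at which no~$y_i$ is sharp. Write $\cov(\sigma,Y)$
for the probability that independent samples, one from
each~$\lambda_\sigma(y_i)$, cover~$\sigma$.

\begin{prop}[few covered cells]\label{prop:count}
There are absolute constants $C$ and $\theta<1$ with the following
property. Let $q\geq10$, let $k$ be large enough in terms of~$q$, let
$m\leq q/10$, and let $Y$ have at most $q+2$ entries. Then only finitely
many cells satisfy $\df(\sigma,Y)\leq m$ and $\cov(\sigma,Y)>0$. If $Y$
enumerates a cell, then this cell is the only one. Moreover,
\[ \sum_{\df(\sigma,Y)=m}\cov(\sigma,Y)\leq C(m+1)^C\theta^m.\]
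\end{prop}

The proof is given in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:real}(2)]
Let $M:=\lfloor q/10\rfloor$. For $Y=(y_0,\dots,y_q)$ put
\[ \alpha(Y):=\sum_{\df(\sigma,Y)\leq M}
   \det\bigl(\lambda_\sigma(y_i)(v_j)\bigr)_{i,j},\]
where $v_0,\dots,v_q$ is a positively oriented ordering of~$\sigma$. Each
determinant is the expectation of~$\alpha_\chi$, where $\chi$ colours the
entries of~$Y$ by the independent samples. By
Proposition~\ref{prop:count}, $\alpha$ is a well-defined bounded
$\Gamma$-invariant cochain, equal to~$1$ on positively oriented cells.

Now let $Y$ have $q+2$ entries. Then
$0\leq\df(\sigma,\partial_iY)-\df(\sigma,Y)\leq1$. By the properties of
colourings, the contribution of~$\sigma$ to a sum
$\sum_{i\in S}(-1)^i\alpha(\partial_iY)$ has absolute value at
most~$\cov(\sigma,Y)$. It vanishes if $\df(\sigma,Y)>M$. The contribution
to~$\delta\alpha(Y)$ also vanishes if $\df(\sigma,Y)<M$. Hence
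\[ \|\alpha\|_*\leq C_1:=\sum_{m\geq0}C(m+1)^C\theta^m,\qquad
   \|\delta\alpha\|\leq C(M+1)^C\theta^M.\]
Choose $q_0$ so that $(q+2)\|\delta\alpha\|\leq1/2$ for $q\geq q_0$.

Order the vertices of~$\Gamma\backslash X$, and let $z$ be the resulting
fundamental cycle, scaled to have norm~$1$. Then $\alpha(z)=1$. Choose a
vertex~$o$ and an equivariant map~$s$ from the vertices of~$X$
to~$\Gamma$. Let $\alpha'\in C^q_b(\Gamma;\R)$ be the pull-back
of~$\alpha$ along $\gamma\mapsto\gamma o$. The prism between the identity
and $v\mapsto s(v)o$ shows that
\[ \alpha'(s_*z)\geq1-(q+1)\|\delta\alpha\|\geq1/2.\]
If $G$ satisfies $(q,\kappa)$-UBC, apply Proposition~\ref{prop:ind}
to~$\alpha'$ and evaluate on the cycle~$s_*z$. This gives
$q/4\leq\kappa(C_1+1)$.
\end{proof}

\subsection{Tame coefficients}

Let $d>q$, let $\Gamma$ be a torsion-free cocompact lattice
in~$\Isom(\Hy^d)$~\cite{borel}, and let $o\in\Hy^d$. A tuple
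$y\in(\Hy^d)^{q+1}$ colours $\gamma\in\Gamma$ by the least~$i$ that
minimises the distance from~$\gamma o$ to~$y_i$. Let
$\alpha_y\in\ell^\infty(\Gamma^{q+1})$ be the associated cocycle, and let
$U$ be the closed span of all~$\alpha_y$. In the hyperboloid model the
colours are determined by signs of linear forms. Hence the number of
joint colour patterns of $N$~such colourings is bounded by a polynomial
in~$N$.

\begin{lem}\label{lem:tameind}
Suppose that $G$ has commuting conjugates and $\vm_n(G;V')<\kappa$ for
all tame~$V$. Then there is $\eta\in C^{q-1}_b(\Gamma;U')$ with
$\|\eta\|\leq nq(1+(n+1)\kappa)$ and
\[ |n\,\alpha_y(\sigma)-\delta\eta(\sigma)(\alpha_y)|\leq\kappa
   \qquad\text{for all $y$ and all }\sigma\in\Gamma^{q+1}.\]
\end{lem}
\begin{proof}
We use the notation of Section~\ref{subsec:ind}. For $u\in U$ put
\[ Ju(\omega;g_0,\dots,g_q):=\#\{i\mid g_i\in\tau(F,\omega)\}\cdot
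   u\bigl(p(\omega,g_0),\dots,p(\omega,g_q)\bigr).\]
The computation in Proposition~\ref{prop:ind}, now with $w(j)=j$ and a
single block, shows that $|\delta J\alpha_y|\leq1$.

Let $G$ act diagonally on functions on~$\Omega\times G^{q+1}$. Let $W_0$ be
spanned by the functions $1_A\cdot gJ\alpha_y$, where $A\subset\Omega$ is
measurable and $g\in G$. Let $W$ and~$V$ be the Hausdorff completions of
$W_0$ and~$\delta W_0$ for the seminorm
$\int\sup_\sigma|w(\omega;\sigma)|\,d\omega$. The supremum is measurable
because each of these functions depends on~$\sigma$ only through a map
to a countable set.

\emph{The modules are tame.} Take $N$ of the spanning functions
$w_1,\dots,w_N$ and fix~$\omega$ outside a null set. Each~$w_l$ belongs to
a block, and vanishes on tuples that miss this block. So the vector
$(w_l(\omega;\sigma))_l$ is determined by two pieces of data. The first
records which of these blocks, if any, contains each entry of~$\sigma$.
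The second records, for each of the at most~$n$ occupied blocks, the
colours of $n$~points of~$\Gamma$ under at most~$N$ of our colourings.
The number of such vectors is therefore bounded by a polynomial in~$N$,
independently of~$\omega$. For random signs, Hoeffding's inequality and
integration over~$\Omega$ give
\[ \mathbb E\,\Bigl\|\sum_l\pm w_l\Bigr\|=O\bigl(\sqr{}{N\log N}\bigr).\]
Thus the $G$-invariant spanning set contains no $\ell^1$-sequence. The
vectors with weakly precompact orbit form a closed subspace, so $W$ is
tame. As $\delta\colon W\to V$ is bounded with dense image, $V$ is tame as
well.

\emph{The cochains.} Define $\beta\in C^q_b(G;W')$ and $c\in C^n_b(G;V')$
by the same formula $\sigma\mapsto(w\mapsto\int w(\omega;\sigma)\,d\omega)$.
Both have norm at most~$1$, and $c$ is a cocycle. Write $c=\delta b$ with
$\|b\|\leq\kappa$, and put $\tilde b(\sigma)(w):=b(\sigma)(\delta w)$. Then
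$\beta-\tilde b$ is a cocycle. By Proposition~\ref{prop:cc} it equals
$\delta\eta_0$ with $\|\eta_0\|\leq q(1+(n+1)\kappa)$.

For $\zeta\in C^k_b(G;W')$ define
\[ \zeta^\flat(f_0,\dots,f_k)(u):=\sum_{\sigma\in G_0^{k+1}}
   \zeta(\sigma)(1_{A_\sigma}Ju),\]
where $A_\sigma:=\{\omega\mid(\tau(f_i,\omega))_i=\sigma\}$. This commutes
with~$\delta$, and $\|\zeta^\flat\|\leq n\|\zeta\|$. It is also
$F$-equivariant by~\eqref{eq:coc}: on
$B_g:=\{\omega\mid\tau(f,\omega)=g\}$ we have $J(fu)=gJu$, and the sets
$g^{-1}B_g$ partition~$\Omega$. Finally,
$\beta^\flat(\sigma)(u)=n\,u(\sigma)$ and
$|\tilde b^\flat(\sigma)(\alpha_y)|\leq\kappa$. Both properties survive
deflation, so $\eta:=D\eta_0^\flat$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
By Proposition~\ref{prop:cc}, it suffices to show that $\kappa\geq n$ in
the situation of Lemma~\ref{lem:tameind}. We smear a regular simplex, as
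Thurston does~\cite{thurston}, but in large codimension.

Choose $t>0$ with $e^{2t}(1-\frac1{2q})\leq1-\frac1{3q}$. There are
equivariant Borel maps $s\colon\Hy^d\to\Gamma$ and
$s'\colon\Hy^d\to\Hy^d$, the latter with countable image, such that
$s(x)o$ is at bounded distance from~$x$ and $s'(x)$ is within~$t$ of~$x$.
Let $(v_0,\dots,v_q)$ be a regular simplex, with edge length~$L$. For
$g\in\Isom(\Hy^d)$ put
\[ \sigma(g):=(s(gv_i))_i,\qquad y(g):=(s'(gv_i))_i.\]
Take $L$ so large that $\cosh L\geq2$ and $\alpha_{y(g)}(\sigma(g))=1$ for
all~$g$.

Fix $k\in\{0,\dots,q\}$. In the hyperboloid model let
$f:=\sum_{i\neq k}v_i$ and $|f|:=\sqrt{-\langle f,f\rangle}$. The
orthogonal complement~$T$ of $\{v_i\mid i\neq k\}$ is Euclidean, of
dimension $N:=d+1-q$. We have $v_k=af+bu$ for a unit vector $u\in T$,
where
\[ \frac1{qa}=\frac{q-1}q+\frac1{q\cosh L}\leq1-\frac1{2q},\qquad
   0<b\leq a|f|.\]
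Let $x\in\Hy^d$ have component~$x_T$ in~$T$, so that
$-\langle x,f\rangle>|f|\,|x_T|$. Suppose that the distance from~$x$
to~$v_k$ exceeds its distance to each~$v_i$ by at most~$2t$. Then
$-\langle x,v_k\rangle\leq-e^{2t}\langle x,f\rangle/q$, and therefore
\[ |\langle x_T,u\rangle|>\Bigl(1-\frac{e^{2t}}{qa}\Bigr)|x_T|
   \geq\frac{|x_T|}{3q}.\]

Choose $h_1,\dots,h_N\in O(T)\subset\Isom(\Hy^d)$ such that the~$h_lu$ are
orthonormal. By Bessel's inequality, a given element of~$\Gamma$ has
colour~$k$ for at most $9q^2$ of the tuples~$y(gh_l)$. A colouring
cocycle vanishes on tuples without colour~$k$, so
\[ \Bigl\|\frac1N\sum_l\alpha_{y(gh_l)}\Bigr\|_\infty\leq\frac{9q^2n}N.\]
Moreover $\partial_k\sigma(gh_l)=\partial_k\sigma(g)$. For the invariant
probability measure on $\Gamma\backslash\Isom(\Hy^d)$ this gives
\[ \Bigl|\int\eta(\partial_k\sigma(g))(\alpha_{y(g)})\,dg\Bigr|
   \leq\frac{9q^2n}N\|\eta\|.\]
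Summing over~$k$ and integrating the inequality of
Lemma~\ref{lem:tameind}, we obtain $n\leq\kappa+9q^2n^2\|\eta\|/N$. The
bound on~$\|\eta\|$ does not depend on~$d$. Letting $d\to\infty$ finishes
the proof.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:count}}\label{app}

We keep the notation of Section~\ref{subsec:real}. The first lemma is
an analogue of Behrstock's inequality for subsurface projections.

\begin{lem}\label{lem:pair}
For any cells $\sigma,\sigma'$ there are $x\in\sigma$ and $x'\in\sigma'$
such that every vertex~$y$ satisfies $x\in E_\sigma(y)$, or
$x'\in E_{\sigma'}(y)$, or $E_\sigma(y)\cap E_{\sigma'}(y)\neq\emptyset$.
\end{lem}
\begin{proof}
Let $\gamma$ be a shortest path from $\sigma$ to~$\sigma'$, with endpoints
$x,x'$ and length $t\geq0$. By symmetry, assume that
$d(y,\sigma)\leq d(y,\sigma')=:D$.

If $t<r$, follow a shortest path from~$y$ to~$\sigma$. Only its last vertex
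can lie in~$\sigma'$, and then the third alternative holds. Otherwise,
step to~$x$ and follow~$\gamma$. This is an entry path to~$\sigma'$ of
length at most~$D+r$.

If $t\geq r$, let $u$ be the vertex of~$\gamma$ at distance $\Delta+1$
from~$x'$. Inequality~\eqref{eq:hyp} gives
$d(y,u)+t\leq(D+1)+(t-\Delta-1)+\Delta$, so $d(y,u)\leq D$. A geodesic from
$y$ to~$u$ thus avoids~$\sigma'$. Continuing along~$\gamma$ shows that
$x'\in E_{\sigma'}(y)$.
\end{proof}

\begin{lem}\label{lem:short}
There is an absolute constant~$\ell$ with the following property. Let
$\sigma_0$ be a cell with $1$-neighbourhood~$B$. For each vertex~$y$ there
is a vertex~$y^*$ such that any path from~$y$ to~$B$ of length at most
$d(y,\sigma_0)+r+3$ can be replaced by a path from~$y^*$ with at most
$\ell$~vertices, without changing it from its first visit to~$B$ onwards.
\end{lem}
\begin{proof}
Let $R:=r+\Delta+6$, $\ell:=2R+r+2$ and $D:=d(y,\sigma_0)$. If $D\leq R$,
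take $y^*:=y$. Otherwise let $x\in\sigma_0$ be nearest to~$y$, and let
$y^*$ lie on a geodesic from $y$ to~$x$, at distance~$R$ from~$x$.

Let $u$ be the first vertex of the given path at distance~$R$
from~$\sigma_0$. The part after~$u$ has length between $R-1$ and $R+r+3$.
So $d(y,u)\leq D+r+4-R$, and \eqref{eq:hyp} yields
$d(u,y^*)+D\leq D+r+4+\Delta$. Hence a geodesic from~$y^*$ to~$u$ has
length at most $R-2$ and avoids~$B$. Use it in place of the part
before~$u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\mathcal S$ be the set of cells with $\df(\sigma,Y)\leq m$ and
$\cov(\sigma,Y)>0$. We may assume that it is non-empty. Fix
$\sigma_0\in\mathcal S$; if $Y$ enumerates a cell, we take this cell.

\emph{The cells overlap.} For each $\sigma\in\mathcal S$ choose $q+1-m$
entries of~$Y$ that are sharp at distinct vertices of~$\sigma$. At least
$q-2m$ entries are chosen for both $\sigma$ and~$\sigma_0$. By
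\eqref{eq:sharp} and Lemma~\ref{lem:pair}, all but at most two of them are
sharp at the same vertex in both cells. Thus
\begin{equation}\label{eq:overlap}
 |\sigma\cap\sigma_0|\geq q-2m-2\geq q/3+1,\qquad
 |\sigma\setminus\sigma_0|\leq2m+3.
\end{equation}
In particular, $\sigma\subset B$ and $d(y,\sigma)\leq d(y,\sigma_0)+1$ for
all~$y$.

\emph{A tree.} Suppose first that
$|\mathcal S|\leq N_0:=2+3(q+2)(2q+4)^\ell$. For every
$\sigma\in\mathcal S$, every~$i$ and every $w\in E^+_\sigma(y_i)$, take a
shortest entry path from~$y_i$ to~$\sigma$ ending at~$w$. Shorten it by
Lemma~\ref{lem:short} to a path $P(\sigma,i,w)$ from~$y_i^*$. Let $K$ be
the induced subgraph on all these paths and cells. It is connected, and
its size is bounded in terms of~$q$. For large~$k$ it is therefore
chordal. By Gavril's theorem~\cite{gavril}, its maximal cliques are the
nodes of a tree in which the nodes containing any given vertex form a
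subtree. The members of~$\mathcal S$ are nodes, because $X$ is flag. We
root the tree at~$\sigma_0$.

For $\sigma\in\mathcal S\setminus\{\sigma_0\}$ let $S_\sigma$ be the
intersection of~$\sigma$ with its parent, and choose
$w_\sigma\in\sigma\setminus S_\sigma$. Let $K_\sigma$ be the set of
vertices that occur only in $\sigma$ and its descendants. Then $K_\sigma$
contains~$w_\sigma$, is disjoint from~$\sigma_0$, and has all its
neighbours in~$K$ inside $K_\sigma\cup S_\sigma$. The sets
\[ \mathcal S_i:=\{\sigma\in\mathcal S\setminus\{\sigma_0\}\mid
   w_\sigma\in E^+_\sigma(y_i)\}\]
cover $\mathcal S\setminus\{\sigma_0\}$, since $\cov(\sigma,Y)>0$.

Fix~$i$. For $\sigma\in\mathcal S_i$ the path
$P_\sigma:=P(\sigma,i,w_\sigma)$ avoids~$S_\sigma$, so it lies
in~$K_\sigma$. Hence it avoids~$\sigma_0$, and so does the original entry
path. In particular $y_i\notin\sigma_0$. This shows that
$\mathcal S=\{\sigma_0\}$ if $Y$ enumerates~$\sigma_0$.

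\emph{Counting.} Since $y_i^*\in K_\sigma$ for all $\sigma\in\mathcal S_i$,
the set~$\mathcal S_i$ is linearly ordered by descent. If
$\sigma'\in\mathcal S_i$ is a proper descendant of~$\sigma$, then
$P_\sigma$ starts in~$K_{\sigma'}$ and ends outside it. So it meets
$S_{\sigma'}\setminus\sigma_0$.

We now use Tuza's set-pair argument~\cite{tuza}. Let $Z$ contain each
vertex of~$K$ independently with probability $1/(2m+4)$. The events
\[ P_\sigma\subset Z,\quad(S_\sigma\setminus\sigma_0)\cap Z=\emptyset
   \qquad(\sigma\in\mathcal S_i)\]
are pairwise disjoint. By~\eqref{eq:overlap}, each has probability at
least $\frac13(2m+4)^{-\ell}$. Thus
\begin{equation}\label{eq:class}
 |\mathcal S_i|\leq3(2m+4)^\ell,
\end{equation}
and so $|\mathcal S|<N_0$. The same argument applies to any subfamily
of~$\mathcal S$ that contains~$\sigma_0$ and has at most $N_0$~members. No
such subfamily has exactly $N_0$~members, so our assumption
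on~$|\mathcal S|$ holds automatically.

\emph{Weights.} Suppose that $y_i$ is sharp at a vertex of~$\sigma_0$, and
let $\sigma\in\mathcal S_i$. If $w_\sigma\in E_\sigma(y_i)$, we could append
any vertex of $\sigma\cap\sigma_0$ to the original entry path. This would
give $\sigma\cap\sigma_0\subset E^+_{\sigma_0}(y_i)$, contradicting
\eqref{eq:sharp} and~\eqref{eq:overlap}. Hence
$\lambda_\sigma(y_i)(w_\sigma)\leq1/q$. At most $m+1$ entries are sharp at
no vertex of~$\sigma_0$. With~\eqref{eq:class} we obtain
\begin{equation}\label{eq:weights}
 \sum_{\sigma\in\mathcal S\setminus\{\sigma_0\}}\sum_i
 \lambda_\sigma(y_i)(w_\sigma)\leq3(m+3)(2m+4)^\ell.
\end{equation}

\emph{Probabilities.} Consider a subset $\sigma^-$ of a cell~$\sigma$ and
the samples belonging to at most $|\sigma^-|+1$ entries of~$Y$. Let $t_v$
be the expected number of these samples equal to~$v$. Then $v$ is hit
with probability at most $t_v\leq e^{t_v-1}$. Now suppose that no entry is
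sharp at~$v$. Since $1-x\geq e^{-2x}$ on~$[0,3/4]$, this probability is
then at most
\[ \min\{t_v,\,1-e^{-2t_v}\}\leq\theta e^{t_v-1},\]
for an absolute constant $\theta\in(0,1)$. The occupation numbers of
independent samples are negatively associated~\cite{dr}, so the
probability of covering~$\sigma^-$ is at most the product of these
bounds. Also $\sum_{v\in\sigma^-}(t_v-1)\leq1$.

Let $\df(\sigma,Y)=m$. Taking $\sigma^-=\sigma$ gives
$\cov(\sigma,Y)\leq e\theta^m$, which we use for~$\sigma_0$. For
$\sigma\neq\sigma_0$, some sample must equal~$w_\sigma$ while the others
cover $\sigma\setminus\{w_\sigma\}$. Therefore
\[ \cov(\sigma,Y)\leq e\theta^{m-1}\sum_i\lambda_\sigma(y_i)(w_\sigma).\]
Summing over~$\sigma$ and using~\eqref{eq:weights} proves the proposition.
\end{proof}

\end{document}
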